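\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short proof of Hough's bounds for the zeros of an analytic
function with diffusing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a_n(t)$ be independent complex Ornstein--Uhlenbeck processes, and let
\[
f(z,t)=\sum_{n=0}^\infty a_n(t)\frac{z^n}{\sqrt{n!}} .
\]
Hough showed that the {\it hole probability}, that $f(\cdot,t)$ has no zero
in a disk of radius $R$ at any time $t\in[0,T]$, decays exponentially in $T$
at a rate between $e^{(1/3-o(1))R^2}$ and $e^{(1/2+o(1))R^2}$. We give a
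short, self-contained proof. It places the rate between constant multiples of
$e^{R^2/2}$ and $R^2e^{R^2/2}$, so the true exponent is $1/2$. The same
argument closes the gap in Hough's bounds for the {\it overcrowding
probability}.
\end{abstract}

\section{Introduction}

This paper concerns the zeros of the time dependent planar Gaussian analytic
function
\[
f(z,t)=\sum_{n=0}^\infty a_n(t)\frac{z^n}{\sqrt{n!}},
\qquad a_n(t)=e^{-t/2}B_n(e^t),\quad t\in\mathbb{R}.
\]
Here the $B_n$ are independent complex Brownian motions. Throughout, a complex
Brownian motion starts at $0$ and satisfies $\E|B(t)|^2=t$. We write
$D_R=\{z:|z|\le R\}$.

Much is known at a fixed time. Sodin and Tsirelson \cite{ST} proved that the
logarithm of the probability that $D_R$ is free of zeros has order $-R^4$, and
Nishry \cite{Ni} found the constant. Krishnapur \cite{Kr} determined the
logarithmic asymptotics of the probability that a fixed disk holds at least
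$N$ zeros. Diffusing coefficients were introduced, in the hyperbolic setting,
by Peres and Vir\'ag \cite{PV}.

Let $H(T,R)$ be the event that $f(z,t)\ne0$ for all $z\in D_R$ and
$t\in[0,T]$. The main theorem of Hough \cite[Theorem 1]{Ho} says that, as
$R\to\infty$,
\begin{align*}
\limsup_{T\to\infty}\frac1T\log\PP(H(T,R))&\le-e^{(\frac13-o(1))R^2},\\
\liminf_{T\to\infty}\frac1T\log\PP(H(T,R))&\ge-e^{(\frac12+o(1))R^2}.
\end{align*}
Both inequalities, the first with $\frac12$ in place of $\frac13$, are
immediate from the following statement.

\begin{theorem}\label{main}
For all $R\ge3$ and $T\ge0$,
\[
\exp\left(-27R^2e^{R^2/2}(T+1)\right)\;\le\;\PP(H(T,R))\;\le\;
\exp\left(-\tfrac1{64}\,e^{R^2/2}\,T\right).
\]
\end{theorem}

The only earlier proof of Hough's theorem that we know is the original one,
and most of its work is in the upper bound. There $f$ is observed at random
times, whose spacing depends on the current size of $f$. Six lemmas control
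the transitions between observations, drawing on maximum modulus and Poisson
kernel estimates from \cite{ST}, and a stochastic domination argument
concludes.

We use none of this. If $D_R$ is free of zeros, the mean value property of
$1/f$ forces the product of two normalized quantities to be at least
$e^{R^2/2}$. Along a deterministic time grid of mesh $\delta$, a moment
computation shows that each of the two contributes at most a constant times
$\delta^{-1/2}$ per grid point. Taking $\delta$ to be a large multiple of
$e^{-R^2/2}$ and applying the Cauchy--Schwarz inequality gives the upper
bound. For the lower bound we make the constant term dominate, as in
\cite{ST,Ho}. A single Ornstein--Uhlenbeck estimate handles every coefficient,
where \cite{Ho} treats three ranges of coefficients separately.

The closest precedent for our upper bound is the work of Buckley, Nishry,
Peled and Sodin \cite[Section 2]{BNPS}. They bound fixed time hole
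probabilities in the unit disk by combining the mean value property with
negative moments of products of Gaussian variables, including a bound that is
uniform in the mean. Their products run over points of a circle. Ours run over
time, and we pair the negative moment with a positive one.

Now let $C(T,R,N)$ be the event that $f(\cdot,t)$ has at least $N$ zeros in
$D_R$, counted with multiplicity, for every $t\in[0,T]$. For fixed $R$, Hough
\cite[Theorem 2]{Ho} placed the decay rate of its probability between
$e^{(1/6-o(1))N\log N}$ and $e^{(1/2+o(1))N\log N}$. A few more lines show
that here too the exponent is $1/2$.

\begin{theorem}\label{main2}
Let $R>0$, $N\ge1$ and $L=\big(N/(eR^2)\big)^{N/2}$. If $L\ge64$, then for all
$T\ge0$,
\[
\exp\left(-c(R)N^{1/4}L\,(T+1)\right)\;\le\;\PP(C(T,R,N))\;\le\;
\exp\left(-\tfrac1{64}\,L\,T\right),
\]
where $c(R)$ depends only on $R$.
\end{theorem}

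Section \ref{estimates} states the two estimates we need. Theorem \ref{main}
is deduced in section \ref{hole} and Theorem \ref{main2} in section
\ref{crowd}. Section \ref{proofs} proves the two estimates, using only the
formulas of It\^o and Wick.

\section{Two estimates for Ornstein--Uhlenbeck processes}\label{estimates}

The first estimate yields the lower bounds.

\begin{lemma}\label{tube}
Let $W(t)=e^{-t/2}B(e^t)$, with $B$ a complex Brownian motion. For all
$m\ge0$, $r>0$ and $T\ge0$,
\[
\PP\big(|W(t)-m|<r\ \ \forall t\in[0,T]\big)\ \ge\
\exp\left(-2(m+1/r)^2(T+1)\right).
\]
\end{lemma}

The second yields the upper bounds. Put
\[
g(z,t)=e^{-|z|^2/2}f(z,t),
\]
so that for each $z$ the process $g(z,\cdot)$ has the same law as $W$.

\begin{lemma}\label{moments}
Let $0<\delta\le1$ and $z_0,\dots,z_{J-1}\in\C$. For $p=1$ and for $p=-1$,
\[
\E\prod_{k=0}^{J-1}|g(z_k,k\delta)|^{p}\ \le\ (8/\delta)^{J/2}.
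\]
\end{lemma}

\section{Hole probability for $f$}\label{hole}

\subsection{Proof of the lower bound in Theorem \ref{main}}\label{lower}

Let $q=1+R^{-2}$, and let $A>0$ be a parameter. Define positive numbers
$r_0,r_1,\dots$ and $m$ by
\[
r_n^2=\frac{q^n}{A},\qquad m^2=\sum_{n=0}^\infty r_n^{-2}=(1+R^2)A .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\sum_{n=0}^\infty r_n\frac{R^n}{\sqrt{n!}}
\le\Big(\sum_{n=0}^\infty r_n^{-2}\Big)^{1/2}
\Big(\sum_{n=0}^\infty r_n^4\frac{R^{2n}}{n!}\Big)^{1/2}
=\frac{m\,e^{q^2R^2/2}}{A}.
\end{equation}
For $N\ge0$, let $\Omega_N$ be the event that for all $t\in[0,T]$,
\[
|a_N(t)-m|<r_N\qquad\text{and}\qquad|a_n(t)|<r_n\ \text{ for all }n\ne N .
\]
Since $1/r_N\le m$, we have
$(m+1/r_N)^2+\sum_{n\ne N}r_n^{-2}=2m^2+2m/r_N\le4m^2$. Independence and Lemma
\ref{tube} therefore give
\begin{equation}\label{omega}
\PP(\Omega_N)\ge\exp\left(-8m^2(T+1)\right).
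\end{equation}

Take $N=0$ and $A=e^{q^2R^2/2}$. On $\Omega_0$, inequality (\ref{cs}) shows
that $|f(z,t)-m|<m$ for all $z\in D_R$ and $t\in[0,T]$, so $H(T,R)$ occurs.
For $R\ge3$,
\[
8m^2=8(1+R^2)\,e^{1+1/(2R^2)}\,e^{R^2/2}
\le8\cdot\tfrac{10}9R^2\cdot3\,e^{R^2/2}\le27R^2e^{R^2/2},
\]
and the lower bound follows from (\ref{omega}). \qed

\subsection{Proof of the upper bound in Theorem \ref{main}}

For $\rho\ge0$, consider the circular means of $|g|$ and $1/|g|$,
\[
M^{\pm}_\rho(t)=\frac1{2\pi}\int_0^{2\pi}|g(\rho e^{i\theta},t)|^{\pm1}
\,d\theta .
\]
In particular $M_0^\pm(t)=|f(0,t)|^{\pm1}$.

\begin{claim}\label{claim}
Let $\rho,\sigma\ge0$ and $L\ge64$. Let $G$ be an event such that, for each
$t\in[0,T]$, we have $M^+_\rho(t)M^-_\sigma(t)\ge L$ almost surely on $G$.
Then $\PP(G)\le e^{-LT/64}$.
\end{claim}

On $H(T,R)$, for every $t\in[0,T]$, the function $1/f(\cdot,t)$ is analytic in
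a neighborhood of $D_R$. Its mean value property gives
\[
\frac1{|f(0,t)|}\le\frac1{2\pi}\int_0^{2\pi}
\frac{d\theta}{|f(Re^{i\theta},t)|}=e^{-R^2/2}M_R^-(t),
\]
that is, $M_0^+(t)M_R^-(t)\ge e^{R^2/2}$. Since $e^{R^2/2}>64$ for $R\ge3$,
the upper bound is Claim \ref{claim} with $L=e^{R^2/2}$. \qed

\subsection{Proof of Claim \ref{claim}}

Let $\delta=64/L\le1$ and $J=\lfloor T/\delta\rfloor+1$, so that the times
$0,\delta,\dots,(J-1)\delta$ lie in $[0,T]$. Put
\[
\Pi^+=\prod_{k=0}^{J-1}M^+_\rho(k\delta),\qquad
\Pi^-=\prod_{k=0}^{J-1}M^-_\sigma(k\delta).
\]
Each of these is an average, over $J$ angles, of products of the form in Lemma
\ref{moments}. By Tonelli's theorem,
$\E\,\Pi^\pm\le(8/\delta)^{J/2}=(L/8)^{J/2}$. Almost surely on $G$ we have
$\Pi^+\Pi^-\ge L^J$, so
\[
L^{J/2}\,\PP(G)\le\E\sqrt{\Pi^+\Pi^-}\le\sqrt{\E\,\Pi^+\cdot\E\,\Pi^-}
\le(L/8)^{J/2}.
\]
Hence $\PP(G)\le8^{-J/2}\le e^{-J}\le e^{-T/\delta}=e^{-LT/64}$. \qed

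\section{Overcrowding probability for $f$}\label{crowd}

As in \cite{Kr,Ho}, the lower bound rests on Rouch\'e's theorem and the upper
bound on Jensen's formula.

\subsection{Proof of the lower bound in Theorem \ref{main2}}

Inequalities (\ref{cs}) and (\ref{omega}) hold for all $R>0$ and $A>0$. Take
$A=e^{q^2R^2/2}\sqrt{N!}/R^N$. On $\Omega_N$, inequality (\ref{cs}) gives
\[
\left|f(z,t)-\frac{mz^N}{\sqrt{N!}}\right|<\frac{mR^N}{\sqrt{N!}}
\qquad\text{for }|z|=R,\ t\in[0,T].
\]
By Rouch\'e's theorem, $f(\cdot,t)$ then has exactly $N$ zeros in $D_R$. Since
$N!\le e\sqrt N(N/e)^N$, we have $8m^2\le c(R)N^{1/4}L$ with
$c(R)=8(1+R^2)e^{(1+q^2R^2)/2}$. Now apply (\ref{omega}). \qed

\subsection{Proof of the upper bound in Theorem \ref{main2}}

Let $\rho=\sqrt N$, which exceeds $R$ because $L>1$. Fix $t\in[0,T]$. Almost
surely $f(0,t)\ne0$. On $C(T,R,N)$, Jensen's formula and the concavity of the
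logarithm then give
\[
\log|f(0,t)|+N\log\frac\rho R
\le\frac1{2\pi}\int_0^{2\pi}\log|f(\rho e^{i\theta},t)|\,d\theta
\le\frac N2+\log M_\rho^+(t).
\]
This says that $M^+_\rho(t)M_0^-(t)\ge L$, and Claim \ref{claim} applies. \qed

\section{Proofs of the Ornstein--Uhlenbeck estimates}\label{proofs}

\begin{proof}[Proof of Lemma \ref{tube}]
We use the barrier $(1-|y|^2/r^2)^2$, of a kind familiar from parabolic
equations (see, for example, \cite{KS}). To absorb the random initial value
$W(0)=B(1)$, we add one unit of time at the start:
\[
Y(s)=\begin{cases}B(s)-ms,&0\le s\le1,\\ W(s-1)-m,&s\ge1.\end{cases}
\]
Then $Y$ is continuous, $Y(0)=0$, and $dY=d\beta+b\,ds$. Here $\beta$ is a
complex Brownian motion, $b=-m$ for $s<1$, and $b=-(Y+m)/2$ for $s>1$.

Let $\tau=\inf\{s:|Y(s)|=r\}$ and $V=1-|Y|^2/r^2$. Up to time $\tau$ we have
$0\le V\le1$ and $\re(\overline Yb)\le m|Y|\le mr$. By It\^o's formula,
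\[
dV=-\frac2{r^2}\re(\overline Y\,d\beta)-\frac{1+2\re(\overline Yb)}{r^2}\,ds,
\qquad d\langle V\rangle=\frac{2(1-V)}{r^2}\,ds .
\]
Put $\lambda=2(m+1/r)^2$. Up to time $\tau$, the drift of $V^2$ is
\[
\frac2{r^2}\Big(1-2V-2V\re(\overline Yb)\Big)
\ \ge\ \frac2{r^2}\Big(1-2(1+mr)V\Big)\ \ge\ -\lambda V^2,
\]
where the last step is $1-2x\ge-x^2$ with $x=(1+mr)V$. Thus
$e^{\lambda(s\wedge\tau)}V(s\wedge\tau)^2$, which is bounded on bounded time
intervals, is a submartingale. It starts at $1$ and vanishes for $s\ge\tau$.
Taking expectations at $s=T+1$ gives
\[
1\le e^{\lambda(T+1)}\,\PP(\tau>T+1).
\]
Finally, $\tau>T+1$ implies that $|W(t)-m|<r$ for all $t\in[0,T]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moments}]
Write $X_k=g(z_k,k\delta)$.

Let $p=1$. The $X_k$ form a centered, circularly symmetric complex Gaussian
vector with
\[
|\E X_j\overline{X_k}|=e^{-|z_j-z_k|^2/2}\,e^{-|j-k|\delta/2}
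\le e^{-|j-k|\delta/2}.
\]
Wick's formula \cite[Section 2.1]{HKPV} states that for any such vector
$\E\prod_k|X_k|^2=\sum_\pi\prod_j\E X_j\overline{X_{\pi(j)}}$, the sum being
over all permutations $\pi$ of the index set. Taking absolute values and
enlarging the sum to all maps of the index set into itself, we get
\[
\Big(\E\prod_k|X_k|\Big)^2\le\E\prod_k|X_k|^2
\le\Big(\sum_{j\in\Z}e^{-|j|\delta/2}\Big)^J
\le\Big(1+\frac4\delta\Big)^J\le\Big(\frac8\delta\Big)^J .
\]

Let $p=-1$. A standard complex Gaussian variable $\xi$ has density at most
$1/\pi$. So for every $w\in\C$,
\[
\E\frac1{|w+\xi|}=\int_0^\infty\PP\big(|w+\xi|<1/u\big)\,du
\le\int_0^\infty\min(1,u^{-2})\,du=2 .
\]
Let $\F_t$ be generated by the $a_n(s)$ with $n\ge0$ and $s\le t$. Since the
$B_n$ have independent increments,
\[
X_k=e^{-\delta/2}g(z_k,(k-1)\delta)+\sqrt{1-e^{-\delta}}\;\xi_k,
\]
where $\xi_k$ is standard complex Gaussian and independent of
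$\F_{(k-1)\delta}$. As $1-e^{-\delta}\ge\delta/2$, it follows that
\[
\E\big(|X_k|^{-1}\,\big|\,\F_{(k-1)\delta}\big)
\le\frac2{\sqrt{1-e^{-\delta}}}\le\sqrt{8/\delta}.
\]
The variables $X_0,\dots,X_{k-1}$ are $\F_{(k-1)\delta}$-measurable. Applying
this bound for $k=J-1,J-2,\dots,0$ in turn completes the proof.
\end{proof}

\end{document}
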